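\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\wb}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Rational simple connectedness in families]
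{Rational simple connectedness is not a deformation invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14M22; Secondary 14H10, 14J45, 14N35}

\begin{abstract}
A complex projective manifold is rationally simply connected if, in
every sufficiently positive class, the rational curves through two
general points form a rationally connected family. It is strongly
rationally simply connected if the same holds for any number of points.
We show that, unlike rational connectedness, these properties are
neither open nor closed in smooth projective families. The strong
property already fails to be closed for smooth Fano hypersurfaces of
bidegree $(2,1)$ in $\bP^3\times\bP^9$, and its anticanonical version,
due to Fanelli, Gruson, and Perrin, is not closed either. Here the
obstruction is a holomorphic volume form on a family of hyperelliptic
Jacobians. We also construct a smooth degeneration of
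$\bP^3\times\bP^5$ whose two-point Gromov-Witten varieties, in suitable
classes, dominate symmetric powers of an Enriques surface.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we show that rational simple connectedness can be both
lost and gained in a smooth projective family of complex varieties.

Let $X$ be a smooth projective variety over $\C$ and let $M$ be an
irreducible component of $\Mor(\bP^1,X)$. For $z\in X^m$ we let $M(z)$
denote the fiber of the evaluation map
$\ev: M\times(\bP^1)^m\to X^m$. Up to reparametrization, this is the
{\em Gromov-Witten variety\/} of curves in $M$ through the $m$ points of
$z$. We say that $M$ has property $(R_m)$ if $\ev$ is dominant and
$M(z)$ is rationally connected for general $z$. A class in $H_2(X;\Z)$
has property $(R_m)$ if at least one component of maps of this class has
it. The variety $X$ is {\em rationally simply connected\/} if all
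sufficiently positive classes have property $(R_2)$. It is {\em strongly
rationally simply connected\/} if, for each $m\geq2$, all sufficiently
positive classes have property $(R_m)$. Here the sufficiently positive
classes are the sums $\gamma+\delta$, where $\gamma$ is the class of a
suitable free curve, depending on $m$, and $\delta$ is the class of an
arbitrary free curve.

These notions were introduced by de Jong and Starr \cite{dJS}, following
a suggestion of Mazur. They worked in Picard rank one, where one simply
asks that the degree be large. The strong property implies weak
approximation over function fields of curves \cite{Has}, and a variant
is used in \cite{dJHS} to find rational points over function fields of
surfaces. Known examples of rationally simply connected varieties
include complete intersections of low degree \cite{dJS}, homogeneous
spaces \cite{dJHS,BCMP}, the quintic del Pezzo threefold \cite{FGP}, and
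smooth horospherical varieties of Picard rank one \cite{Zhu}.

Rational connectedness is open and closed in smooth projective families
\cite{KMM}, and the analogy with topology leads one to ask whether the
same is true for rational simple connectedness. To our knowledge this
has not been decided for any version of the definition. Our first
result gives a negative answer among Fano hypersurfaces. For $s\in\C$
set
\[
X_s=\Big\{\sum_{i=0}^3 y_{ii}\,x_i^2+s\sum_{i<j}y_{ij}\,x_ix_j=0\Big\}
\subset\bP^3\times\bP^9 .
\]
Each $X_s$ is a $\bP^8$-bundle over $\bP^3$ and a Fano variety, and for
$s\neq0$ it is isomorphic to the universal quadric surface $X_1$. A
curve has class $(e,\ell)$ if it has degree $e$ in $\bP^3$ and degree
$\ell$ in $\bP^9$.

\begin{thm1}\label{thm:fano}
{\em(a)} If $s\neq0$, $e\geq m$, and $\ell\geq8m$, then the class
$(e,\ell)$ on $X_s$ has property $(R_m)$.

\noindent{\em(b)} If $\ell\geq6$ and $2e\geq5\ell+6$, then the class
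$(e,\ell)$ on $X_0$ does not have property $(R_3)$.

\noindent In particular, $X_s$ is strongly rationally simply connected
if and only if $s\neq0$.
\end{thm1}

For a Fano variety of dimension $n$, Fanelli, Gruson, and Perrin
\cite{FGP} proposed to use only the multiples of the primitive class
$\beta_X$ on the ray of $(-K_X)^{n-1}$. They call $X$ {\em canonically
strongly rationally simply connected\/} if, for each $m\geq 2$ and all
large $d$, the maps of class $d\beta_X$ that are birational onto their
images form one irreducible family with property $(R_m)$. The answer for
this notion is the same.

\begin{thm1}\label{thm:canonical}
There is a smooth family of Fano varieties $X'_s$, $s\in\C$, such that
$X'_s$ is canonically strongly rationally simply connected for $s\neq0$,
while no large multiple of $\beta_{X'_0}$ has property $(R_3)$.
\end{thm1}

Our last result treats curves through two points. We say that $X$
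{\em specializes\/} to $X'$ if some smooth projective family over
${\mathbb A}^1$ has $X'$ as its fiber over the origin and $X$ as all
other fibers.

\begin{thm1}\label{thm:twopoint}
The variety $\bP^3\times\bP^5$ specializes to a variety $Z$ that is not
rationally simply connected, and $Z$ specializes to a strongly
rationally simply connected variety. Hence rational simple connectedness
and its strong version are neither open nor closed in smooth projective
families.
\end{thm1}

It follows that neither property is determined by Gromov-Witten
invariants or by the symplectic deformation type. Our examples have
Picard rank two or three; we do not settle the case of Picard rank one.

The proof of Theorem~\ref{thm:fano} regards a curve in $X_s$ as a
section of a quadric surface fibration over $\bP^1$. Using the work of
Hassett and Tschinkel \cite{HT}, we fiber the Gromov-Witten variety, for
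large $e$, over a family of torsors under hyperelliptic Jacobians. This
family does not depend on $e$. On $X_1$ there are degrees for which the
Gromov-Witten variety is also given by linear algebra. This shows that
the family is rationally connected, and as in \cite{dJS,BCMP} we conclude
with the theorem of Graber, Harris, and Starr. On $X_0$ the discriminant
splits into four factors, and we write down a square integrable form of
top degree.

For Theorem~\ref{thm:twopoint} we use a fourfold $Y$ that contains a
divisor $E$ ruled over an Enriques surface. We show that if a very free
curve in $Y$ meets $E$ in few points compared to its degree, then these
points move independently as the curve is deformed. Outside a subset of
codimension two, $Z$ is an affine bundle over $Y$.

Section~\ref{sec:bundles} collects what we need about curves on
projective bundles. Quadric fibrations are studied in
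section~\ref{sec:quadrics}, and the volume form is constructed in
section~\ref{sec:jacobians}. Section~\ref{sec:symmetroid} deals with the
fourfold $Y$. The three theorems are proved in
section~\ref{sec:families}.

\section{Rational curves on projective bundles}\label{sec:bundles}

We use the following facts from \cite[II.3, II.7]{Kol} without further
mention. A component of $\Mor(\bP^1,X)$ that dominates $X$, resp.\
$X^2$, has a free, resp.\ very free, general member. The evaluation map
to $X$ is smooth on the locus of free curves, so a general free curve
avoids any given subset of codimension two and meets any given reduced
divisor transversally. The union of two free curves with a common point
deforms to a free curve. An open variety is called rationally connected
if it is irreducible and a smooth projective model is rationally
connected.

\begin{thm}[Graber, Harris, Starr \cite{GHS}]\label{thm:ghs}
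An irreducible variety is rationally connected if it has a dominant
rational map whose target and general fiber are rationally connected.
\end{thm}

We let $\bP(\cE)$ denote the bundle of lines in a vector bundle $\cE$.
A lift of $f:\bP^1\to B$ to $\bP(\cE)$ that has degree $n$ with respect
to $\cO(1)$ is a nowhere vanishing section of $f^*\cE(n)$, up to a
scalar.

\begin{lemma}\label{lem:lift}
Let $\cE$ be a vector bundle of rank at least two on a smooth projective
variety $B$, let $M$ be a component of $\Mor(\bP^1,B)$, and let
$m\geq1$. Assume that $H^1(f^*\cE(n-m))=0$ for general $f\in M$. Then
the lifts of degree $n$ of the general members of $M$ are dense in a
component $\wt M$ of $\Mor(\bP^1,\bP(\cE))$, and $\wt M$ has property
$(R_m)$ if and only if $M$ does.
\end{lemma}
\begin{proof}
The bundle $f^*\cE(n)$ is globally generated, so the lifts form a dense
open subset of a projective bundle over an open subset of $M$. Its
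sections take arbitrary values at $m$ distinct points. Hence $\wt M$
dominates $\bP(\cE)^m$ exactly when $M$ dominates $B^m$, and then the
general fiber for $\wt M$ is birational to a projective bundle over the
general fiber for $M$.
\end{proof}

When $B$ is a point, this shows that curves of degree at least $m-1$ in
a projective space have property $(R_m)$. Notice also that if $\cE$ is
an extension of vector bundles $\cE'$ and $\cE''$, then scaling the
extension class specializes $\bP(\cE)$ to $\bP(\cE'\oplus\cE'')$.

\begin{cor}\label{cor:split}
If $\cN$ is a globally generated vector bundle on $\bP^3$, then
$\bP(\cO^2\oplus\cN)$ is strongly rationally simply connected. If $\cE$
is any vector bundle of rank at least $5$ on $\bP^3$, then $\bP(\cE)$
specializes to a variety of this form.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:lift}, a class has property $(R_m)$ if its degrees
with respect to $\cO_{\bP^3}(1)$ and $\cO(1)$ are at least $m$. Both line
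bundles are effective, so they have non-negative degree on free curves.
This proves the first claim. For the second, twist $\cE$ so that it is
globally generated. Two general sections then span a subbundle
$\cO^2\subset\cE$, and we take $\cN=\cE/\cO^2$.
\end{proof}

\begin{prop}\label{prop:linear}
{\em(a)} If $m\leq e\leq3(\ell-m)$, then the class $(e,\ell)$ on $X_1$
has property $(R_m)$.

\noindent{\em(b)} If $0<e\leq3\ell$, then the space of all maps
$\bP^1\to X_1$ of class $(e,\ell)$ is irreducible.
\end{prop}
\begin{proof}
Set $V=\C^4$. We have $X_1=\bP(\cE)$, where $\cE$ is the kernel of
$S^2V^*\otimes\cO\to\cO(2)$ on $\bP(V)$. Given $x:\bP^1\to\bP(V)$ of
degree $e$, write the kernel of $V^*\otimes\cO\to\cO(e)$ as
$L_1\oplus L_2\oplus L_3$, where $L_i=\cO(-n_i)$, $n_1\geq n_2\geq
n_3\geq0$, and $\sum n_i=e$. The maps of a given type correspond to the
subbundle inclusions $\bigoplus L_i\to V^*\otimes\cO$, modulo
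automorphisms of the source. They therefore have codimension
\[
\sum_{i<j}\max(0,n_i-n_j-1)\ \geq\ 2(n_1-n_3)-3 .
\]
The bundle $x^*\cE=V^*\cdot(L_1\oplus L_2\oplus L_3)$ has a filtration
with quotients
\[
L_3\otimes V^*,\qquad L_2\otimes V^*/L_3,\qquad
L_1\otimes V^*/(L_2\oplus L_3),
\]
in which the second factors are globally generated of ranks $4$, $3$,
and $2$. For general $x$ we have $n_1=\lceil e/3\rceil$, so (a) follows
from Lemma~\ref{lem:lift}.

Now assume that $e\leq3\ell$ and set $\delta_i=\max(0,n_i-\ell-1)$.
Then $\delta_3=0$, and $h^1(x^*\cE(\ell))\leq2\delta_1+3\delta_2$. If
$\delta_1>0=\delta_2$, then $n_3\leq\ell-1$ and the codimension is at
least $2\delta_1+1$. If $\delta_2>0$, then
$n_3\leq\ell-2-\delta_1-\delta_2$ and the codimension is at least
$4\delta_1+2\delta_2+3$. In both cases it exceeds $h^1(x^*\cE(\ell))$.
The curves in $X_1$ with $\delta_1>0$ thus form a family of less than the
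expected dimension, which contains no component. The curves with
$\delta_1=0$ form an irreducible family.
\end{proof}

\section{Sections of quadric surface fibrations}\label{sec:quadrics}

Let $q$ be a quadratic form on $V=\C^4$ whose coefficients are binary
forms of degree $\ell\geq1$, and assume that $\det q$ has $4\ell$
distinct zeros. Let $Q\subset\bP^1\times\bP(V)$ be the associated family
of quadrics. We recall the following from \cite{HT}. The lines in the
fibers of $Q\to\bP^1$ form a $\bP^1$-bundle $R\to C$ over the curve
$C=\{w^2=\det q\}$ of genus $g=2\ell-1$. By sending a point to the pair
of lines through it, one identifies the sections of $Q\to\bP^1$ with the
sections $\sigma$ of $R\to C$. The normal bundle of a section of $Q$ is
the direct image of the normal bundle of $\sigma$. If the section has
degree $e$ in $\bP(V)$, then the former bundle has degree $2e-\ell$, and
Riemann-Roch gives
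\begin{equation}\label{eqn:selfint}
\sigma^2=2e+\ell .
\end{equation}

\begin{prop}\label{prop:sections}
Fix $m\geq0$ points in distinct smooth fibers of $Q$, and assume that
$\ell\geq2m$ and $2e\geq5\ell+2m$. Then the sections of degree $e$
through these points are unobstructed and form a non-empty irreducible
variety. The map $\sigma\mapsto\cO_R(\sigma)$ sends this variety
dominantly to a component of $\Pic(R)$, and its fibers are open subsets
of projective spaces.
\end{prop}
\begin{proof}
Write $R=\bP(\cW)$. The given points determine $2m$ points of $R$, hence
a subsheaf $\cW'\subset\cW$ of colength $2m$. Our sections are the line
subbundles $L\subset\cW$ that are contained in $\cW'$ and satisfy
\[
\deg\cW'-2\deg L=n,\qquad n:=2e+\ell-2m\geq3g+3 .
\]
Their deformations are governed by a line bundle of degree $n>2g-2$. So
they are unobstructed, and every component has dimension
$n+1-g=g+\chi(\cW'\otimes L^{-1})-1$. The class $\cO_R(\sigma)$ determines
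the isomorphism class of $L$ and conversely, and the sections with given
$L$ form an open subset of $\bP H^0(\cW'\otimes L^{-1})$.

By Nagata's theorem \cite{Nag}, every ruled surface over $C$ has a
section of self-intersection at most $g$. Thus $\cW'$ has a line
subbundle $A$ with quotient $B$ such that $\deg B-\deg A\leq g$. By
applying (\ref{eqn:selfint}) to the saturation of $A$ in $\cW$ we also get
$\deg B-\deg A\geq\ell-2m\geq0$. Hence $AL^{-1}$ and $BL^{-1}$ have degree
at least $g+1$. For general $L$ they are non-special and globally
generated, and so is $\cW'\otimes L^{-1}$. A general section of this
bundle embeds $L$ as a subbundle of $\cW$. This gives one component with
the required properties.

It remains to exclude components on which
$i=\max(h^1(AL^{-1}),h^1(BL^{-1}))$ is positive. In this case the Serre
dual of $AL^{-1}$ or of $BL^{-1}$ has $i$ sections and degree
$\delta\leq g-3$. Since $C$ is hyperelliptic, it is the sum of
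$(i-1)g^1_2$ and an effective divisor. So $L$ varies in dimension at
most $\delta-2(i-1)\leq g-1-2i$. As $h^1(\cW'\otimes L^{-1})\leq2i$, these
sections form a family of dimension less than $n+1-g$.
\end{proof}

We apply this to $X_s$. A map $y:\bP^1\to\bP^9$ of degree $\ell$ defines
a form $q_y$ as above, and its lifts to $X_s$ are the sections of the
corresponding family $Q$. Given a general point $z\in X_s^m$, let $P(z)$
be the variety of pairs $(y,p)$ such that $\det q_y$ has distinct zeros,
$p\in(\bP^1)^m$, and $y(p_i)$ is the image of $z_i$ in $\bP^9$. For
$\ell\geq m$ it is non-empty and irreducible.

\begin{cor}\label{cor:jacobian}
Let $m\geq1$, $\ell\geq2m$, and $2e\geq5\ell+2m$. Exactly one component
$M_e$ of maps to $X_s$ of class $(e,\ell)$ contains free curves. For
general $z\in X_s^m$ the variety $M_e(z)$ is irreducible and has a
dominant rational map, with rational general fibers, to a variety $J(z)$
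that does not depend on $e$. Furthermore, $J(z)$ dominates the relative
$g$-th symmetric power of the family of curves $C$ over $P(z)$.
\end{cor}
\begin{proof}
The preimage in $X_s$ of the discriminant is a reduced divisor, so
$\det q_y$ has distinct zeros for any general free curve. By
Proposition~\ref{prop:sections}, the curves with this property form a
smooth family with irreducible fibers over the space of maps $y$, and
those through $z$ form such a family over $P(z)$. This proves the
statements about irreducibility.

Let $K$ be the function field of $P(z)$, and consider $R\to C$ over $K$.
Let $J(z)$ be a model of the component of $\Pic_{R/K}$ that contains the
sections of degree $e$. A ruling of the fixed quadric over $p_1$ is a
$K$-point of $C$. Adding the fiber of $R$ over this point identifies the
components for $e$ and $e+1$. Finally, the map
$\cO(\sigma)\mapsto\cO(2\sigma)\otimes\omega_{R/C}$ is a finite cover of
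a component of $\Pic_{C/K}$, and each such component is birational to
$\Sym^gC$ because $C$ has a $K$-point.
\end{proof}

\section{A family of hyperelliptic Jacobians}\label{sec:jacobians}

Let $\ell\geq2$ and $g=2\ell-1$. Let $\lambda_0,\dots,\lambda_3\in\C[t]$
vary over the monic polynomials of degree $\ell$, and set
$\Lambda=\lambda_0\lambda_1\lambda_2\lambda_3$. Let $J\to\C^{4\ell}$ be
the relative $g$-th symmetric power of the curves $w^2=\Lambda(t)$. For
$c\in(\C^*)^6$ we let $J_c$ be the fiber of the dominant rational map
$J\dashrightarrow(\C^*)^6$ given by the ratios
$\lambda_i(0)/\lambda_0(0)$ and $\lambda_i(1)/\lambda_0(1)$,
$1\leq i\leq3$.

\begin{prop}\label{prop:volume}
For all $c$ outside a set of measure zero, any smooth projective model of
$J_c$ has a non-zero holomorphic form of top degree.
\end{prop}
\begin{proof}
Let $d\lambda$ be the standard volume form on $\C^{4\ell}$, let
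$(t_j,w_j)$ be the $g$ points of the curve, and let $\Delta$ denote the
Vandermonde determinant. The form
\[
\Omega=\frac{\Delta(t_1,\dots,t_g)\;d\lambda\wedge dt_1\wedge\dots\wedge
dt_g}{\lambda_0(0)^2\,\lambda_0(1)^2\;w_1\cdots w_g}
\]
is invariant under permutations of the points, so it is a rational form
on $J$. Write $\Omega=dc\wedge\Omega_c$. A square integrable rational form
of top degree has no poles on a smooth projective model, so it is enough
to show that $\Omega_c$ is square integrable for almost all $c$. The
ratio of $|\lambda_0(0)\lambda_0(1)|^4$ to $|\Lambda(0)\Lambda(1)|$ depends
only on $c$. Let $r_i=(r_{i1},\dots,r_{i\ell})$ be the roots of
$\lambda_i$. By Fubini's theorem it suffices to prove that
\[
\int_{\C^{4\ell+g}}
\frac{|\Delta(t)|^2\,\prod_i|\Delta(r_i)|^2}
{|\Lambda(0)\Lambda(1)|\,\prod_j|\Lambda(t_j)|}\;|dr\,dt|^2<\infty .
\]

The integrand is the squared modulus of a multivalued form on
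$(\bP^1)^{4\ell+g}$. The coefficient of this form has degree
$(\ell-1)-1-g/2=-3/2$ in each root, and degree $g-1-2\ell=-2$ in each
$t_j$. Its divisor therefore consists of the loci $r_{ia}=r_{ib}$ and
$t_a=t_b$ with multiplicity $1$, and the loci $r_{ia}=t_b$ and
$r_{ia}\in\{0,1,\infty\}$ with multiplicity $-1/2$.

A log resolution of this divisor is obtained as in \cite{FM}, by blowing
up, in order of increasing dimension, the loci where a subset of the
variables coincide with each other or with one of $0,1,\infty$. The
integral converges if, for each such locus, the codimension plus the
multiplicity of the divisor is positive. Assume that the subset consists
of $k_i$ roots of $\lambda_i$ and $j$ of the variables $t_b$, and set
$k=\sum k_i$. If the common value is arbitrary, then $k+j\geq2$ and this
number is
\[
k+j-1+\sum_{i=0}^3\binom{k_i}2+\binom j2-\frac{jk}2
=\frac12\sum_{i=0}^3\Big(k_i-\frac j2\Big)^2+\frac{k+j}2-1 .
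\]
It is positive, since the squares cannot all vanish when $k+j=2$. If the
common value is $0$, $1$, or $\infty$, then $k+j\geq1$ and the number is
\[
k+j+\sum_{i=0}^3\binom{k_i}2+\binom j2-\frac{(j+1)k}2
=\frac12\sum_{i=0}^3\Big(k_i-\frac j2\Big)^2+\frac j2>0 .\qedhere
\]
\end{proof}

\section{Rational curves on a quartic symmetroid}\label{sec:symmetroid}

Let $V=\C^4$, let $W\subset S^2V^*$ be a general subspace of dimension
$6$, and let $\wb Y\subset\bP(W)$ be the quartic of singular forms. Set
\[
Y=\{(q,v)\in\bP(W)\times\bP(V)\mid v\in\ker q\},
\]
and let $h$ and $H$ be the hyperplane classes of $\bP(W)$ and $\bP(V)$.
By Bertini's theorem $Y$ is a smooth fourfold, and $K_Y=-2h$. The space
$W$ contains no forms of rank one. The forms of rank two make up an
Enriques surface $S\subset\wb Y$, the quotient of the K3 surface
$\{(l,l')\mid ll'\in W\}$ by the exchange of factors \cite{Cos}. The map
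$Y\to\wb Y$ is a crepant resolution and an isomorphism outside $S$. Its
exceptional divisor $E$ is a $\bP^1$-bundle over $S$. Since $E$ is defined
by the determinant of $q$ on $V/v$, we have
\begin{equation}\label{eqn:E}
E=3h-2H .
\end{equation}

The map $W\otimes\cO\to V^*\otimes\cO(1)$ on $\bP(V)$ is given by six
general sections of a globally generated bundle of rank four. It is
therefore surjective outside a finite set $\Sigma$, where it has corank
one. Let $\cK$ be its kernel on $\bP(V)\setminus\Sigma$. Then
$Y^\circ=\bP(\cK)$ is the complement of finitely many planes in $Y$. In
particular, $Y$ is rational and $\Pic(Y)=\Z h\oplus\Z H$.

\begin{lemma}\label{lem:veryfree}
The open set $Y\setminus E$ contains a very free rational curve.
\end{lemma}
\begin{proof}
We first find a free curve. The forms $q_t=\sum_{i=1}^3(x_i-tx_{i-1})^2$
make up a conic of forms of rank three, with kernels $v_t=(1,t,t^2,t^3)$.
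This conic lies in $\bP(W_0)$ for any $6$-dimensional space $W_0$ that
contains $x_0^2,\dots,x_3^2$ and $x_0x_1+x_1x_2+x_2x_3$. The differential
of the determinant at $q_t$ is proportional to evaluation at $v_t$.
Hence the quartic in $\bP(W_0)$ is smooth along the conic, and its tangent
bundle restricts to a quotient of $\cT(2)$, where $\cT$ is the kernel of
the evaluation map $W_0\otimes\cO_{\bP^1}\to\cO(6)$. The image of $W_0$
contains $1,t^2,t^4,t^6$, so $H^1(\cT(1))=0$ and the conic is free. It
therefore deforms to a free curve of forms of rank three in the general
space $W$.

We continue as in \cite{She}. Choose a non-constant free curve $f$ in
$Y\setminus E$ for which $r=h^0(f^*\Omega_Y)$ is minimal, and assume that
$r>0$. At each point of $f$, the global sections span an $r$-dimensional
subspace of the cotangent space. Two such curves give the same subspace
at a common point, since otherwise a smoothing of their union would have
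smaller $r$. We obtain a saturated subsheaf $\cA\subset\Omega_Y$ of rank
$r$ that is trivial on a general deformation of $f$. By (\ref{eqn:E}),
every divisor class of degree zero on $f$ is a multiple of $E$. So
$\det\cA$ is trivial on $Y\setminus E$ and defines a non-zero $r$-form
there. Forms on the smooth locus of a variety with canonical
singularities extend to any resolution \cite[Thm.~1.4]{GKKP}. This is a
contradiction, since $Y$ is rational.
\end{proof}

\begin{lemma}\label{lem:nocones}
A general point of $\wb Y$ lies on no plane or two-dimensional quadric
cone contained in $\wb Y$.
\end{lemma}
\begin{proof}
Call a line of $\wb Y$ free if it is not contained in $S$ and its strict
transform is free. The other lines lie in a proper closed subset. The
strict transform of a free line has trivial normal bundle, so each point
of $Y$ lies on only finitely many of them. This excludes planes. It also
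shows that the free lines through any point $z\in S$ form a family of
dimension at most one. Hence a quadric cone through a general point has
its vertex at a general point $z\in S$, and its rulings form an
irreducible component of the variety of lines of $\wb Y$ through $z$.

This variety is the intersection of $\bP(W/z)$ with the variety
$\Pi\subset\bP(S^2V^*/z)=\bP^8$ of all pencils of singular forms through
$z$. Since the pair $(z,W)$ is general, $\bP(W/z)$ is a general $\bP^4$.
By Bertini's theorem, some component of $\Pi$ is a quadric of dimension
five. Its span has codimension two and is stable under the identity
component $G$ of the stabilizer of $z$ in $\mathrm{GL}(V)$.

We may assume that $z=x_0x_1$. Then $G$ contains all invertible
substitutions that fix $x_0$ and $x_1$. If a $G$-stable subspace contains
a form that is non-zero on $\ker z$, then it contains $x_2^2$, hence the
square of a general linear form, hence everything. So proper $G$-stable
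subspaces have codimension at least three, a contradiction.
\end{proof}

\begin{lemma}\label{lem:leaves}
Let $L$ be a smooth projective rational curve or surface, and let
$u:L\to Y$ be a generically finite map whose image contains a general
point of $Y$. Let $D$ be the reduced divisor supported on $u^{-1}(E)$.
Then $K_L+D+\frac53h$ is pseudo-effective.
\end{lemma}
\begin{proof}
By (\ref{eqn:E}), a curve of $h$-degree one has odd intersection number
with $E$. This implies the result when $L$ is a curve.

Let $L$ be a surface, and contract $(-1)$-curves of $h$-degree zero until
none are left. This gives a map $\mu:L\to L'$, and $h$ descends to a nef
and big class on $L'$. We are done if $K_{L'}+\frac53h$ is nef. Otherwise
the cone theorem shows that either $(L',h)=(\bP^2,\cO(1))$, which is
excluded by Lemma~\ref{lem:nocones}, or $L'$ is a Hirzebruch surface with
fiber $\phi$ and minimal section $\sigma$, where $\sigma^2=-n$,
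$h=\sigma+b\phi$, and $b\geq\max(n,1)$.

Let $\Gamma$ be the horizontal part of $u^*E$ divided by the positive
integer $E\cdot\phi$. Since $\Gamma\cdot\phi=1$, we have $\Gamma\leq D$,
and $\mu_*\Gamma$ has multiplicity at most one at every point. It follows
that $K_L+D\geq\mu^*(K_{L'}+\mu_*\Gamma)$. As $\mu_*\Gamma-\sigma$ is
pseudo-effective, it is enough that
\[
K_{L'}+\sigma+\tfrac53h=\tfrac23\sigma+(\tfrac53b-n-2)\phi
\]
be pseudo-effective. This holds unless $(n,b)$ is $(1,1)$, $(2,2)$, or
$(0,1)$. In the first two cases the image of $L$ in $\wb Y$ is a plane or
a quadric cone, contrary to Lemma~\ref{lem:nocones}. In the last case we
replace $\Gamma$ with the average of the divisors obtained from the two
rulings of $\bP^1\times\bP^1$, and use that $-2+\frac12+\frac53>0$.
\end{proof}

We need two results about foliations. For the first see also
\cite[Thm.~1]{KST}. The second is found in \cite[Thm.~3.4]{CP} and
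\cite[\S4]{Dru}.

\begin{thm}[Bogomolov, McQuillan \cite{BM}]\label{thm:bm}
Let $\cF$ be a foliation on a smooth projective variety that is regular
and ample along a curve. Then the leaves meeting this curve are
algebraic, and the leaf through a general point of the curve is
rationally connected.
\end{thm}

\begin{thm}[Campana, P\u{a}un; Druel]\label{thm:psef}
Let $\cF$ be the foliation defined by a fibration of smooth projective
varieties, with general fiber $L$. Let $D$ be a $\Q$-divisor on the total
space with simple normal crossings and coefficients in $[0,1]$. If
$K_L+D|_L$ is big, then $-c_1(\cF)+D$ is pseudo-effective.
\end{thm}

The next proof starts with the Grauert-M\"ulich argument; see \cite{LR}
for its use on general free curves.

\begin{prop}\label{prop:dominant}
Let $M$ be a component of $\Mor(\bP^1,Y)$ whose general member $f$ is very
free. Set $d=h\cdot f$ and $k=E\cdot f$, and assume that $d>16k+24$. Then
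the rational map $M\times(\bP^1)^2\dashrightarrow Y^2\times\Sym^kE$, given
by evaluation and by intersection with $E$, is dominant.
\end{prop}
\begin{proof}
Replace $M$ by the open subset where $f^*T_Y=\bigoplus\cO(a_i)$ has its
general splitting type, with $a_1\geq\dots\geq a_4\geq1$ and $\sum a_i=2d$.
Let $u:M\times\bP^1\to Y$ be the evaluation map. Assume that
$a_j\geq a_{j+1}+2$, and let $F\subset f^*T_Y$ be the sum of the first $j$
summands. The kernel of $H^0(f^*T_Y)\otimes\cO\to f^*T_Y$ is a sum of
copies of $\cO(-1)$. The derivative of $F_p\subset T_{f(p)}Y$ along the
deformations that fix $f(p)$ is a homomorphism from this kernel to
${\mathcal Hom}(F,f^*T_Y/F)$, and it vanishes for degree reasons. Since
$F$ is also invariant under reparametrization, $F_p$ is locally constant
on the fibers of $u$.

We claim that, if in addition $j\leq2$, then
\begin{equation}\label{eqn:bound}
a_1+\dots+a_j\leq\tfrac74d+k .
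\end{equation}
Let $Y'\to Y$ be any smooth projective model of the algebraic closure of
$\C(Y)$ in $\C(M\times\bP^1)$. The spaces $F_p$ descend to a saturated
subsheaf $\cF\subset T_{Y'}$. A general $f$ lifts to a free curve $f'$ in
$Y'$. The lifts form a family of dimension $\dim M$, so
$-K_{Y'}\cdot f'\geq-K_Y\cdot f$. Hence $f'$ avoids the ramification
divisor, and the lifts are dense in a component of $\Mor(\bP^1,Y')$. A
general lift therefore avoids the singularities of $\cF$, and
$f'^*\cF=F$. There is no non-zero map $\bigwedge^2F\to f^*T_Y/F$, so $\cF$
is a foliation. By Theorem~\ref{thm:bm} we may choose $Y'$ such that $\cF$
is defined by a fibration with rationally connected general fiber $L$,
and such that the reduced preimage $D$ of $E$ has simple normal crossings.
The class $K_L+D|_L+\frac74h$ is big by Lemma~\ref{lem:leaves}. Since $h$
is base point free, Theorem~\ref{thm:psef} shows that
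$-c_1(\cF)+D+\frac74h$ is pseudo-effective. We obtain (\ref{eqn:bound}) by
intersecting with $f'$.

It follows that $a_3\geq k+2$. Indeed, assume that $a_3\leq k+1$. If
$a_2\geq a_3+2$, then (\ref{eqn:bound}) gives $2d\leq\frac74d+k+2(k+1)$.
If not, then $a_2\leq k+2$, and either $a_1\leq k+3$, or
(\ref{eqn:bound}) gives $2d\leq\frac74d+k+3(k+2)$. Each case contradicts
$d>16k+24$.

Set $F=f^*T_Y$ if $a_4\geq a_3-1$, and otherwise let $F$ be the subbundle
of rank three defined above. A general $f$ meets $E$ transversally in $k$
points $p$. We claim that at these points
\begin{equation}\label{eqn:transverse}
F_p+df(T_p\bP^1)=T_{f(p)}Y .
\end{equation}
We may assume that $F$ has rank three. Since $f$ is very free, we can
vary $df_p$ arbitrarily while fixing $f(p)$, and this leaves $F_p$
unchanged. The locus in $u^{-1}(E)$ where (\ref{eqn:transverse}) fails is
thus nowhere dense. Its dimension is less than $\dim M$, which proves the
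claim.

Let $p_1,p_2\in\bP^1$ be general. The summands of $F$ have degree at least
$k+1$, so the sections of $F(-p_1-p_2)$ take arbitrary values at the $k$
points $p$. A section moves the point of intersection with $E$ by its
image in $T_{f(p)}Y/df(T_p\bP^1)\cong T_{f(p)}E$. By
(\ref{eqn:transverse}), the deformations that fix $f(p_1)$ and $f(p_2)$
surject onto the tangent space of $\Sym^kE$. The differential of the map
to $Y^2$ is also surjective, because $f$ is very free.
\end{proof}

\section{Rational simple connectedness in families}\label{sec:families}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
Let $s=1$ and $\ell\geq8m$, and set $e_0=3(\ell-m)$. Part (a) follows
from Proposition~\ref{prop:linear}(a) when $e\leq e_0$. Since
$2e_0\geq5\ell+2m$, Corollary~\ref{cor:jacobian} applies to all
$e\geq e_0$. The variety $J(z)$ is dominated by $M_{e_0}(z)$, so it is
rationally connected. By Theorem~\ref{thm:ghs} the same holds for
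$M_e(z)$ for every $e\geq e_0$.

Let $s=0$, and assume that a class as in (b) has property $(R_3)$. By
Corollary~\ref{cor:jacobian}, the relative symmetric power $\Sym^gC$ over
$P(z)$ is rationally connected for general $z\in X_0^3$. Move the marked
points to $0,1,\infty$, and divide each polynomial $y_{ii}(t)$ by its
leading coefficient to obtain a monic polynomial $\lambda_i$. The product
of the leading coefficients is a constant times a fourth power, so $C$ is
the curve $w^2=\lambda_0\lambda_1\lambda_2\lambda_3$. The only closed
condition that $z$ imposes on the $\lambda_i$ is to fix the six ratios
$c$ of section~\ref{sec:jacobians}, and $c$ is general when $z$ is
general. Hence $J_c$ is rationally connected for all $c$ in a dense
Zariski open set. This contradicts Proposition~\ref{prop:volume}.

The class $(1,0)$ is free, so the classes in (b) include sufficiently
positive ones for any choice of $\gamma$. This proves the last statement.
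\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
Let $H$ and $h$ be the hyperplane classes of $\bP^3$ and $\bP^9$. Let
$X'_s$ be the bundle $\bP(\cO^3\oplus\cO(-7h))$ over $X_s$, and set
$\xi=c_1(\cO(1))$. Then $-K_{X'_s}=2H+2h+4\xi$ is ample, and
$\dim X'_s=14$. Since $\xi^{3+i}$ pushes forward to $(7h)^i$, the image
of $(-K_{X'_s})^{13}$ in $X_s$ is a positive multiple of
\[
\int_2^{30}(2H+bh)^{10}\,(30-b)^2\,db .
\]
On $X_s$ the curve $(2H+bh)^{10}$ has class
$20\,(2b^9+9b^8,\ 18b^8+48b^7)$. If the integral is taken from $0$ to
$30$, then the ratio of its two degrees is $270/101$. Removing the
interval $[0,2]$ changes each degree by a relative error of less than
$10^{-6}$. The image $(e,\ell)$ of $d\beta_{X'_s}$ therefore satisfies
\[
\tfrac52<e/\ell<3 .
\]

The classes $\xi$ and $\xi-7h$ are effective and non-zero, so both have
degree at least $m$ on $d\beta_{X'_s}$ when $d$ is large. Then the
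vanishing required in Lemma~\ref{lem:lift} holds for every curve of class
$(e,\ell)$. The components of class $d\beta_{X'_s}$ thus correspond
bijectively to those of class $(e,\ell)$, and property $(R_m)$ is
preserved. For large $d$ we have $m\leq e\leq3(\ell-m)$, $\ell\geq6$, and
$2e\geq5\ell+6$. The result now follows from
Proposition~\ref{prop:linear} for $s\neq0$ and from
Theorem~\ref{thm:fano}(b) for $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twopoint}]
We use the notation of section~\ref{sec:symmetroid}. The bundle $\cK$ has
rank two and determinant $\cO(-4)$. Hence $\cK\cong\cK^\vee(-4)$ is the
cokernel of $V\otimes\cO(-5)\to W^*\otimes\cO(-4)$ on
$\bP(V)\setminus\Sigma$. After adding a general map
$V\otimes\cO(-5)\to\cO$ we obtain a map
\[
V\otimes\cO(-5)\to W^*\otimes\cO(-4)\oplus\cO
\]
that is injective on all fibers, because the corank at the points of
$\Sigma$ is one. Its cokernel $\cG$ is a vector bundle of rank three on
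$\bP^3$. For large $b$, six general sections generate $\cG^\vee(b)$, and
we get an exact sequence of vector bundles
\[
0\to\cG\to\cO(b)^6\to\cN\to0
\]
with $\cN$ globally generated. Set $Z=\bP(\cG\oplus\cN)$. Then
$\bP^3\times\bP^5$ specializes to $Z$. By Corollary~\ref{cor:split},
$\bP^3\times\bP^5$ is strongly rationally simply connected, and $Z$
specializes to a variety with the same property.

Outside $\Sigma$ there is a surjection $\cG\oplus\cN\to\cK$ with globally
generated kernel $\cA=\cO\oplus\cN$. It defines an affine bundle
$\psi:Z^\circ\to Y^\circ$ with relative tangent bundle $\cA(h)$, where
$Z^\circ\subset Z$ is an open subset whose complement has codimension
two. In particular, $h$ and $E$ define divisor classes on $Z$. For any
curve $f$ in $Y^\circ$ of degree $d=h\cdot f>0$ we have
\begin{equation}\label{eqn:vanish}
H^1(\bP^1,f^*\cA(d-2))=0 .
\end{equation}
Thus $f$ lifts to $Z^\circ$, and so do its deformations. By
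Lemma~\ref{lem:veryfree}, $Z$ contains a free curve of a class $\beta_0$
with $E\cdot\beta_0=0$ and $h\cdot\beta_0>0$.

Let $\gamma$ be the class of any free curve in $Z$, and let $\delta$ be
the class of a very free curve that meets $\psi^{-1}(E)$. Set
$\beta=\gamma+\delta+n\beta_0$. Then $k=E\cdot\beta$ is positive and
independent of $n$, and $h\cdot\beta>16k+24$ for large $n$. Let $M$ be any
component of maps of class $\beta$ that dominates $Z^2$. Its general
member is very free and lies in $Z^\circ$. By (\ref{eqn:vanish}), $M$
dominates a component of very free curves in $Y$, and deformations that
fix two points in $Y$ lift to deformations that fix two points in $Z$.
Proposition~\ref{prop:dominant} now shows that $M(z)$ dominates
$\Sym^kS$ for general $z\in Z^2$.

The Hilbert scheme of $k$ points is a crepant resolution of $\Sym^kS$, so
its canonical class is torsion. Hence $\Sym^kS$ is not rationally
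connected, and neither is $M(z)$. It follows that $\beta$ does not have
property $(R_2)$, so $Z$ is not rationally simply connected.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:lift}, the varieties $X_0$ and $Z$ also carry many
classes with property $(R_m)$. Our results therefore say nothing about
the weaker condition that asks for only one unspecified ray of such
classes. We also do not know whether rational simple connectedness is
open in Fano families, or whether the condition that all sufficiently
positive classes have property $(R_2)$ is closed in Fano families.
\end{remark}

\end{document}
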